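\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem{pro}{Proposition}[section]

\newcommand{\df}{\operatorname{def}}
\newcommand{\la}{\operatorname{la}}
\newcommand{\fla}{\operatorname{fla}}

\title{On the path partition number of regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{path partition} of a digraph splits its vertex set into directed paths. Lo, Patel and Y{\i}ld{\i}z conjectured that $\frac{n}{d+1}$ paths suffice in every $d$-regular digraph on $n$ vertices. The best general bound was $O(\frac{n\log d}{d})$, and it was open whether $O(\frac nd)$ paths suffice. We show that fewer than $\frac{2n}{d+3}$ do, for every $d\ge2$. This determines the order of magnitude and proves the conjectured bound to within a factor of two. We also show that the arcs of a digraph of maximum degree $d$ can be split into $d+O(\log n)$ linear forests.
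\end{abstract}

\section{Introduction}

Throughout, $D=(V,E)$ is a digraph with $n$ vertices and $m$ arcs. Loops and parallel arcs are excluded, but both $uv$ and $vu$ may be arcs. The \emph{maximum degree} of $D$ is the largest of all its in-degrees and out-degrees, and $D$ is \emph{$d$-regular} if they all equal $d$. Paths are always directed, and a single vertex counts as a path. A \emph{path partition} of $D$ is a collection of vertex-disjoint paths that covers $V$. We identify it with its set of arcs $F$, which is also called a \emph{linear forest}. It consists of $n-|F|$ paths. The \emph{path partition number} $\pi_p(D)$ is the least number of paths in a path partition of $D$.

The classical upper bound on $\pi_p(D)$ is the independence number, by the theorem of Gallai and Milgram \cite{GM60}. Regularity is expected to give much more. For undirected $d$-regular graphs, Magnant and Martin \cite{MM09} conjectured the bound $\frac{n}{d+1}$ and proved it for $d\le5$. Feige and Fuchs \cite{FF22} proved it for $d=6$, and Gruslys and Letzter \cite{GL21} for large graphs with $d$ linear in $n$. Feige and Fuchs also posed the relaxed conjecture that $O(\frac nd)$ paths suffice. This was confirmed by Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDG25b}, with the bound $\frac{2n}{d+1}$.

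This paper concerns the directed problem, posed by Lo, Patel and Y{\i}ld{\i}z \cite[Conjecture 1.6]{LPY25}.

\begin{con}\label{con:sharp}
Every $d$-regular digraph $D$ satisfies $\pi_p(D)\le \frac{n}{d+1}$.
\end{con}

Disjoint copies of the complete digraph on $d+1$ vertices attain this bound. Lo, Patel and Y{\i}ld{\i}z proved the conjecture for large digraphs with $d$ linear in $n$. (For digraphs without opposite arcs they conjecture, and prove in the same range, the bound $\frac n{2d+1}$.) For general $d$, even the following directed form of the conjecture of Feige and Fuchs was open.

\begin{con}\label{con:relaxed}
There is a constant $K$ such that every $d$-regular digraph $D$ satisfies $\pi_p(D)\le \frac{Kn}{d+1}$.
\end{con}

The best bound known to us is $\pi_p(D)=O(\frac{n\log d}{d})$, due to Christoph et al.\ \cite{CDG25a}. They obtain it by counting the cycles of a uniformly random cycle-factor, and for that quantity the logarithm is necessary. As they point out there, their method for removing the logarithm in undirected graphs does not apply to digraphs. It uses P\'osa rotations \cite{Pos76}, which reverse a part of a path.

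\subsection{Related work}

The \emph{linear arboricity} $\la(D)$ is the least number of linear forests that partition $E$. The \emph{fractional linear arboricity} $\fla(D)$ is the least total weight of a nonnegative weighting of the linear forests in which every arc is covered with weight at least one. Clearly $\fla(D)\le\la(D)$. Some linear forest has at least $m/\fla(D)$ arcs, so for $d$-regular $D$,
\begin{equation}\label{eq:fla}
\pi_p(D)\le n-\frac{dn}{\fla(D)} .
\end{equation}

Nakayama and P\'eroche \cite{NP87} conjectured that $\la(D)=d+1$ for every $d$-regular digraph. This is the directed counterpart of the linear arboricity conjecture of Akiyama, Exoo and Harary \cite{AEH80}. He, Li, Bai and Sun \cite{HLBS17} showed that the complete digraphs on three and five vertices are exceptions, and conjectured that there are no other connected ones. By \eqref{eq:fla}, the corrected conjecture implies Conjecture~\ref{con:sharp}, and any bound of the form $\fla(D)\le d+O(1)$ implies Conjecture~\ref{con:relaxed}.

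Alon's method gives $\la(D)\le d+O(d^{3/4}\log^{1/2}d)$, see \cite{AS04}. Shi and Hu \cite{SH25} reduced the error term to $O(\sqrt d\log^4d)$, matching the undirected bound of Lang and Postle \cite{LP23}. For undirected graphs, Christoph et al.\ \cite{CDG25b} obtained the error terms $O(\log n)$ for linear arboricity and $O(\log d)$ for its fractional version.

\subsection{Our contribution}

We prove Conjecture~\ref{con:relaxed}, in a form that does not require regularity.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{theorem}\label{thm:main}
Let $d\ge2$. Every digraph $D$ with $m$ arcs and maximum degree at most $d$ contains a linear forest with at least $\frac{m}{d+2-2/d}$ arcs. In particular, if $D$ is $d$-regular then
\[
\pi_p(D)\le\frac{2(d-1)}{d^2+2d-2}\,n<\frac{2n}{d+3}.
\]
\end{theorem}
\end{mdframed}

Conjecture~\ref{con:sharp} is trivial for $d\le 1$, and Theorem~\ref{thm:main} proves it for $d=2$. We do not prove it for $d\ge3$, where our bound exceeds the conjectured one by a factor smaller than two. Replacing each edge by two opposite arcs shows that Theorem~\ref{thm:main} also contains the undirected bound of \cite{CDG25b}.

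The ends of the paths can moreover be steered away from any given set of costly vertices. For a path partition $F$, let $S(F)$ be the set of first vertices of its paths, called \emph{starts}, and let $T(F)$ be the set of last vertices, called \emph{terminals}. For a function $c$ and a set $A$ we write $c(A)=\sum_{v\in A}c(v)$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{theorem}\label{thm:weighted}
Let $D$ be a $d$-regular digraph with $d\ge1$, and let $c:V\to\mathbb R_{\ge0}$. Then $D$ has a path partition $F$ with $c(S(F))+c(T(F))\le\frac{36}{d}\,c(V)$.
\end{theorem}
\end{mdframed}

This gives new bounds for the conjecture of Nakayama and P\'eroche.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{theorem}\label{thm:la}
Every digraph $D$ with $n$ vertices and maximum degree $d\ge1$ satisfies
\[
\la(D)\le d+146\log_2 n+2\qquad\text{and}\qquad \fla(D)\le d+72\ln d+72 .
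\]
\end{theorem}
\end{mdframed}

For large $d$, the first bound improves on \cite{SH25} whenever $d\ge\log^2n$, and the second does so for every $n$.

Our counting argument is phrased in the style of Feige and Fuchs \cite{FF22}. There one takes an extremal path partition, transfers points along the edges at the ends of its paths so that each path collects about $d$ points, and uses exchange arguments to control the ``dangerous'' places where the count could fail. We work with a whole family of partitions at once. From Christoph et al.\ \cite{CDG25b} we take the device of fixing ends one at a time while tracking the set that the other ends can reach, and the plan of passing from well-spread ends to linear arboricity. What is new is the treatment of an arc from a terminal back into its own path, which in a digraph cannot be used for a rotation.

\section{Proof overview}\label{sec:overview}

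In Sections~\ref{sec:overview}--\ref{sec:stable}, $d\ge2$ and $D$ has maximum degree at most $d$.

A \emph{pair} $(F,X)$ consists of a path partition $F$ and a set $X\subseteq T(F)$. The terminals in $X$ are \emph{pinned} and the other terminals are \emph{free}. Let $v$ be a free terminal, and let $vu$ be an arc of $D$ whose head $u$ is not on the path of $v$. Exactly one of the following operations applies, and it produces a path partition.

\begin{enumerate}
\item \emph{Join.} If $u$ is a start, add $vu$ to $F$. This merges two paths.
\item \emph{Exchange.} If $u$ has a predecessor $w$ on its path, replace $wu$ by $vu$. Now $w$ is a free terminal instead of $v$. The starts and the other terminals are unchanged.
\end{enumerate}

The \emph{class} of $(F,X)$ consists of $F$ and all partitions obtained from it by sequences of exchanges, with $X$ pinned throughout. The pair is \emph{stable} if no member of its class admits a join. If $F$ has the least possible number of paths, then $(F,\emptyset)$ is stable.

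Fix a stable pair $(F,X)$ with $\ell$ free terminals. Let $C=C(F,X)$ be the set of vertices that are free terminals in at least one member of the class. Let $N[C]$ consist of $C$ and all out-neighbors of vertices of $C$.

An exchange only adds and removes arcs whose tails are in $C$. Hence the arcs of $F$ with tails outside $C$ belong to every member of the class. We call them \emph{frozen}. They partition $V$ into paths, which we call \emph{segments}. The last vertices of the segments are exactly the vertices of $C\cup X$. For $v\in C\cup X$, let $\sigma(v)$ be the segment that ends at $v$, and let $s(v)$ be its first vertex.

A vertex that is first in its segment and is not a start is called a \emph{pivot}. Thus, in any member of the class, the pivots are exactly the vertices that have a predecessor lying in $C$. In particular there are $|C|-\ell$ pivots.

We divide the arcs $vu$ of $D$ with $v\in C$ into three types.

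\begin{enumerate}
\item \emph{Balanced} arcs, for which $u$ is a pivot.
\item \emph{Short blocked} arcs, for which $u$ is not a pivot and $u\in\sigma(v)$.
\item \emph{Long blocked} arcs, for which $u$ is not a pivot and $u\notin\sigma(v)$.
\end{enumerate}

Here is the idea of the proof, for $d$-regular $D$. There are $d|C|$ arcs with tails in $C$, and the pivots can receive at most $d(|C|-\ell)$ of them. So at least $d\ell$ arcs are blocked. No two short blocked arcs have the same head, because the head determines the segment and hence the tail. If all blocked arcs were short we would get $d\ell\le n$, as required.

Long blocked arcs may share their heads, so they need another argument. Suppose that $vu$ is one. The pivot $s(v)$ may receive few arcs from $C$. Then the count above has slack at $s(v)$, and the slack pays for the blocked arcs of $v$. Otherwise we move a terminal to $v$ and pin it there. Stability forces $u$ to stay on the path of $v$. Consequently no other terminal can ever again reach an in-neighbor of $s(v)$, since it could then cut this path between $u$ and $v$. So at the price of one free terminal, many vertices leave $C$ or $N[C]$, and we can use induction.

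\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
\alpha=1-\frac2d\in[0,1),\qquad \lambda=d+1+\alpha=d+2-\frac2d .
\]
Let $\df(v)\ge0$ be $d$ minus the out-degree of $v$. The \emph{value} of a stable pair is
\[
\Phi(F,X)=|N[C]|+\alpha|C|+\df(C).
\]
We shall show that the value is at least $\lambda$ per free terminal.

For $v\in C$, let $a(v)$ and $b(v)$ be the numbers of balanced and of blocked arcs with tail $v$, so that
\begin{equation}\label{eq:degree}
a(v)+b(v)+\df(v)=d .
\end{equation}
Let $r(v)\le d$ be the number of in-neighbors of $s(v)$ in $C$. A vertex $v\in C$ is \emph{dangerous} if it is the tail of a long blocked arc and $r(v)\ge a(v)+2$.

The first three rules below distribute $\Phi(F,X)+\lambda|X|$ points among the segments. The fourth moves points between segments.

\begin{mdframed}[backgroundcolor=blue!7,frametitle={Transfer rules}]
\begin{enumerate}[leftmargin=48pt,label=\textbf{Rule \arabic*},ref=\arabic*]
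\item\label{r:vertex} Each vertex of $N[C]$ gives one point to the segment that contains it.
\item\label{r:movable} Each $v\in C$ gives $\alpha+\df(v)$ further points to $\sigma(v)$.
\item\label{r:pinned} Each $x\in X$ gives $\lambda$ points to $\sigma(x)$.
\item\label{r:arc} For each balanced arc $vu$, the segment that begins at $u$ pays one point to $\sigma(v)$.
\end{enumerate}
\end{mdframed}

The \emph{income} of a segment is the number of points that it receives. Its \emph{balance} is its income minus its payments. A segment that begins at a start pays nothing, and a segment that begins at a pivot pays at most $d$. Two bounds follow directly from the rules.

\begin{pro}\label{pro:short}
If $v\in X$, or if $v\in C$ is not the tail of a long blocked arc, then $\sigma(v)$ has income at least $\lambda$.
\end{pro}

\begin{proof}
For $v\in X$ this is Rule~\ref{r:pinned}. For $v\in C$, the segment contains $v$ and the heads of its $b(v)$ blocked arcs. These are $b(v)+1$ distinct vertices of $N[C]$. By Rules~\ref{r:vertex}, \ref{r:movable} and~\ref{r:arc}, the income is at least $b(v)+1+\alpha+\df(v)+a(v)$, which equals $\lambda$ by \eqref{eq:degree}.
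\end{proof}

\begin{pro}\label{pro:long}
If $v\in C$ is the tail of a long blocked arc and is not dangerous, then $\sigma(v)$ has nonnegative balance.
\end{pro}

\begin{proof}
The segment receives at least $1+a(v)$ points by Rules~\ref{r:vertex} and~\ref{r:arc}. It pays at most $r(v)\le a(v)+1$ points.
\end{proof}

The next two lemmas cover the two cases of the induction. We prove them in Section~\ref{sec:key}.

\begin{lemma}\label{lem:safe}
If a stable pair $(F,X)$ has $\ell$ free terminals and no dangerous vertex, then $\Phi(F,X)\ge\lambda\ell$.
\end{lemma}

\begin{lemma}\label{lem:dangerous}
Let $v$ be a dangerous vertex of a stable pair $(F,X)$, and let $F'$ be a member of its class in which $v$ is a terminal. Then $(F',X\cup\{v\})$ is stable, and
\[
\Phi(F',X\cup\{v\})\le\Phi(F,X)-\lambda .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every stable pair with $\ell$ free terminals satisfies
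\begin{equation}\label{eq:key}
\Phi(F,X)\ge\lambda\ell .
\end{equation}
We use induction on $\ell$, the case $\ell=0$ being trivial. If there is no dangerous vertex, apply Lemma~\ref{lem:safe}. Otherwise Lemma~\ref{lem:dangerous} gives a stable pair with $\ell-1$ free terminals and value at most $\Phi(F,X)-\lambda$. By induction this value is at least $\lambda(\ell-1)$, and \eqref{eq:key} follows.

Now let $F$ be a path partition with the least number of paths, and take $X=\emptyset$. Then $\ell=n-|F|$. Since $\df(V)=dn-m$, inequality \eqref{eq:key} gives
\[
\lambda(n-|F|)\le n+\alpha n+dn-m=\lambda n-m .
\]
Hence $|F|\ge m/\lambda$. If $D$ is $d$-regular then $m=dn$, and
\[
\pi_p(D)\le\Big(1-\frac d\lambda\Big)n=\frac{2(d-1)}{d^2+2d-2}\,n .
\]
This is less than $\frac{2n}{d+3}$, because $(d-1)(d+3)=d^2+2d-3$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:safe} and Lemma~\ref{lem:dangerous}}\label{sec:key}

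We need two structural facts, whose proofs appear in Section~\ref{sec:stable}. In both, $(F,X)$ is a stable pair, and the words ``blocked'' and ``pivot'' refer to this pair.

\begin{lemma}\label{lem:blocked}
Let $vu$ be a blocked arc. In every member of the class in which $v$ is a terminal, $u$ lies on the path of $v$.
\end{lemma}

\begin{lemma}\label{lem:shield}
Let $vu$ be a blocked arc, let $F'$ be a member of the class in which $v$ is a terminal, and let $Q$ be the subpath of $F'$ from $u$ to $v$. Then $(F',X\cup\{v\})$ is stable, the set $C'=C(F',X\cup\{v\})$ is contained in $C$, and no vertex of $Q$ belongs to $N[C']$.
\end{lemma}

Lemma~\ref{lem:blocked} has the following consequence.

\begin{pro}\label{pro:pivot}
If $vu$ is a long blocked arc, then $s(v)$ is a pivot.
\end{pro}

\begin{proof}
Take a member of the class in which $v$ is a terminal. The path of $v$ ends with $\sigma(v)$, and it contains $u\notin\sigma(v)$. So $s(v)$ is not a start.
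\end{proof}

\subsection{Proof of Lemma~\ref{lem:safe}}

\begin{proof}
Consider a segment that begins at a start. By Proposition~\ref{pro:pivot} its last vertex is not the tail of a long blocked arc, so by Proposition~\ref{pro:short} its income is at least $\lambda$. It pays nothing, so its balance is at least $\lambda$. There are $\ell+|X|$ such segments, one for each path of $F$.

Every other segment has nonnegative balance. Indeed, either Proposition~\ref{pro:short} applies and the balance is at least $\lambda-d>0$, or Proposition~\ref{pro:long} applies.

The balances sum to $\Phi(F,X)+\lambda|X|$. Hence $\Phi(F,X)+\lambda|X|\ge\lambda(\ell+|X|)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dangerous}}

\begin{proof}
By Lemma~\ref{lem:blocked}, the heads of all $b(v)$ blocked arcs with tail $v$ lie on the path of $v$ in $F'$. Let $u$ be the earliest of them, and apply Lemma~\ref{lem:shield} to $vu$. The new pair is stable and $C'\subseteq C$, so also $N[C']\subseteq N[C]$.

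The path $Q$ contains all $b(v)$ heads. One of them lies outside $\sigma(v)$, so $Q$ contains the whole of $\sigma(v)$, including $s(v)$. By Proposition~\ref{pro:pivot}, $s(v)$ is a pivot. It therefore belongs to $N[C]$ and is not one of the heads. Since $Q$ avoids $N[C']$, we obtain the following.

\begin{itemize}
\item $N[C]\setminus N[C']$ contains the $b(v)$ heads, $v$ and $s(v)$.
\item $C\setminus C'$ contains $v$ and the $r(v)$ in-neighbors of $s(v)$ in $C$.
\end{itemize}

If $s(v)=v$, then these two sets have at least $b(v)+1$ and $r(v)+1$ elements respectively, because $D$ has no loops. If $s(v)\ne v$, they have at least $b(v)+2$ and $r(v)$ elements. As $0\le\alpha\le1$, in both cases
\[
\Phi(F,X)-\Phi(F',X\cup\{v\})\ge b(v)+1+\alpha+\alpha\, r(v)+\df(v).
\]
Since $r(v)\le d$ and $v$ is dangerous,
\[
\alpha\, r(v)=r(v)-\frac{2r(v)}{d}\ge r(v)-2\ge a(v).
\]
By \eqref{eq:degree}, the value drops by at least $d+1+\alpha=\lambda$.
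\end{proof}

\section{Properties of a stable pair}\label{sec:stable}

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Suppose that in some member of the class $v$ is a terminal and $u$ is not on its path. The terminal $v$ is free, since $v\in C$. If $u$ is a start then a join is possible, contrary to stability. Otherwise $u$ has a predecessor $w$, and the exchange along $vu$ shows that $w\in C$. Then $u$ is a pivot, contrary to $vu$ being blocked.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shield}]
Call the class of $(F,X)$ the old class, and the class of $(F',X\cup\{v\})$ the new class. An operation that is allowed with $X\cup\{v\}$ pinned is also allowed with $X$ pinned. Hence the new class is contained in the old one, the new pair is stable, and $C'\subseteq C$. The vertex $v$ is a terminal in every member of the new class.

\medskip\noindent
\emph{Claim. If a member $F''$ of the new class contains $Q$, then no terminal of $F''$ outside $X\cup\{v\}$ has an out-neighbor on $Q$.}

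\medskip
Suppose that $v'$ is such a terminal and that $v'q$ is an arc with $q\in Q$. In $F''$ the path $Q$ is the final part of the path of $v$, so it is disjoint from the path of $v'$. There are two cases.

\begin{enumerate}
\item $q=u$. Since $v'\in C$ and $u$ is not a pivot, the arc $v'u$ is blocked. By Lemma~\ref{lem:blocked}, $u$ lies on the path of $v'$, a contradiction.
\item $q\ne u$. Then $q$ has a predecessor, so we may exchange along $v'q$. The result belongs to the old class. In it, the path that ends at $v$ consists of the former path of $v'$, followed by the part of $Q$ from $q$ to $v$. This path misses $u$, contradicting Lemma~\ref{lem:blocked} for the arc $vu$.
\end{enumerate}

This proves the claim. The arc that an exchange removes has the same head as the arc that it adds. By the claim, an exchange within the new class that starts from a partition containing $Q$ therefore removes no arc of $Q$. Since $F'$ contains $Q$, induction on the number of exchanges shows that every member of the new class contains $Q$.

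So the vertices of $Q$ other than $v$ are never terminals in the new class, and $v$ is pinned. Thus $Q$ avoids $C'$. Moreover, the claim now applies to every member of the new class, so no vertex of $C'$ has an out-neighbor on $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}

The theorem is trivial for $d=1$, so let $D$ be $d$-regular with $d\ge2$. We pin the terminals one by one at vertices of small cost. The set $C$ may be too small to contain such a vertex. (In a complete digraph with a Hamiltonian path, $|C|=1$.) But then \eqref{eq:key} supplies many heads of blocked arcs, and we use one of these instead. We first treat the terminals only.

\begin{lemma}\label{lem:oneside}
For every path partition $F_0$ of $D$ there is a path partition $F$ with
\[
c(T(F))+c\big(S(F)\setminus S(F_0)\big)\le\frac{18}{d}\,c(V).
\]
\end{lemma}

\begin{proof}
Let $c_1\ge\dots\ge c_n$ be the costs of the vertices, and put $c_i=0$ for $i>n$. For $\ell\ge1$ let $\theta_\ell=c_{\lceil d\ell/6\rceil}$. The function $t\mapsto c_{\lceil t\rceil}$ is nonincreasing on $(0,\infty)$ and has integral $c(V)$. Hence
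\begin{equation}\label{eq:theta}
\sum_{\ell\ge1}\theta_\ell\le\frac6d\,c(V).
\end{equation}

Define the cost of a pair $(F,X)$ to be $c(X)+c(S(F)\setminus S(F_0))$. We show how to turn a pair with $\ell\ge1$ free terminals into one with $\ell-1$ free terminals, while raising the cost by at most $3\theta_\ell$. The pair $(F_0,\emptyset)$ has cost zero, so repeating this step until $X=T(F)$ proves the lemma, by \eqref{eq:theta}.

Call a vertex \emph{expensive} if its cost exceeds $\theta_\ell$. Fewer than $d\ell/6$ vertices are expensive. There are three cases.

\begin{enumerate}[leftmargin=48pt,label=\textbf{Case \arabic*}]
\item The pair is not stable. Pass to a member of its class that admits a join, and perform the join. One free terminal and one start disappear, and the cost does not rise.

\item The pair is stable and some $v\in C$ is not expensive. Pass to a member of the class in which $v$ is a terminal, and pin $v$. The cost rises by at most $\theta_\ell$.

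\item The pair is stable and every vertex of $C$ is expensive, so that $|C|<d\ell/6$. Let $U$ be the set of vertices outside $C$ that are heads of blocked arcs. Every vertex of $N[C]$ is in $C$, is a pivot, or is in $U$, and there are at most $|C|$ pivots. As $\df(C)=0$, inequality \eqref{eq:key} gives
\[
d\ell\le|N[C]|+|C|\le3|C|+|U| .
\]
Hence $|U|>d\ell/2$.

Let $u\in U$. By Lemma~\ref{lem:blocked}, $u$ is not a terminal in some member of the class, so $u\notin X$. Since also $u\notin C$, a frozen arc leads from $u$ to a vertex $u^+$. Since $u$ is not a pivot, either $u$ is a start or a frozen arc leads to $u$ from a vertex $u^-$. The maps $u\mapsto u^+$ and $u\mapsto u^-$ are injective. Thus there are fewer than $3\cdot d\ell/6$ vertices $u\in U$ for which one of $u^-,u,u^+$ exists and is expensive. Choose any other $u\in U$.

Take a blocked arc $vu$, and pass to a member of the class in which $v$ is a terminal. By Lemma~\ref{lem:blocked} the path of $v$ has the form $P_1uP_2$, where $P_2$ runs from $u^+$ to $v$, and $P_1$ is empty or ends at $u^-$. Replace this path by $P_2u$ and, if it is nonempty, $P_1$. Pin $u$, and pin $u^-$ if it exists. Now $v$ is no longer a terminal, there is no new free terminal, and the only new start is $u^+$. The cost rises by at most $3\theta_\ell$. \qedhere
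\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemma~\ref{lem:oneside} there is a path partition $F_1$ with $c(T(F_1))\le\frac{18}d c(V)$. Reverse all arcs of $D$, apply the lemma to the reversal of $F_1$, and reverse back. This gives a path partition $F$ of $D$ with
\[
c(S(F))+c\big(T(F)\setminus T(F_1)\big)\le\frac{18}d\,c(V).
\]
Adding the two inequalities proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:la}}

We regard sets of arcs as bipartite graphs on a set $\widehat V$ of $2n$ \emph{nodes}. Each vertex $v$ gives two nodes $v^{\rm out}$ and $v^{\rm in}$, and an arc $vu$ is an edge between $v^{\rm out}$ and $u^{\rm in}$. A linear forest is then a matching. We use K\H{o}nig's theorem that the edges of a bipartite graph of maximum degree at most $k$ can be partitioned into $k$ matchings.

\begin{pro}\label{pro:two}
A set of arcs of maximum degree at most $k$ can be partitioned into $2k$ linear forests.
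\end{pro}

\begin{proof}
Partition it into $k$ matchings. In $D$, each matching is a union of vertex-disjoint paths and cycles. Removing one arc from each cycle leaves a linear forest, and the removed arcs form a second one.
\end{proof}

\begin{pro}\label{pro:cover}
Let $k\ge1$, let $H\subseteq E$ have maximum degree at most $k$, and let $y:\widehat V\to\mathbb R_{\ge0}$. There is a linear forest $F\subseteq H$ such that the set $M$ of nodes that have degree $k$ in $H$ and are not covered by $F$ satisfies $y(M)\le\frac{36}k\,y(\widehat V)$.
\end{pro}

\begin{proof}
We first extend $(V,H)$ to a $k$-regular digraph. In total, $kn-|H|$ units of out-degree and equally many units of in-degree are missing. Pair them up. For a pair consisting of an out-unit at $v$ and an in-unit at $u$, add a new complete digraph on $k+1$ vertices, and replace one of its arcs $pq$ by the arcs $vq$ and $pu$.

Apply Theorem~\ref{thm:weighted} to the resulting digraph, with $c(v)=y(v^{\rm out})+y(v^{\rm in})$ on $V$ and $c=0$ on the new vertices. Let $F$ consist of those arcs of the path partition that lie in $H$. No arc was added at a node of degree $k$. So if $v^{\rm out}\in M$ then $v$ is a terminal of the path partition, and if $v^{\rm in}\in M$ then $v$ is a start. The bound follows.
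\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:la}]
\emph{Linear arboricity.} We work in rounds $k=d,d-1,\dots,1$. At the beginning of round $k$ we have a set $H_k$ of remaining arcs, of maximum degree at most $k$, and a set $\Gamma$ of discarded arcs. Initially $H_d=E$ and $\Gamma=\emptyset$. For a node $p$ let $z(p)=2^{\deg_\Gamma(p)}$, and let $\Psi=z(\widehat V)$. Initially $\Psi=2n$.

In round $k$, put
\[
y(p)=z(p)+\frac1k\sum_{q:\,pq\in H_k}z(q),
\]
where the sum is over the neighbors of $p$ in the bipartite graph $H_k$. Then $y(\widehat V)\le2\Psi$. Proposition~\ref{pro:cover} gives a linear forest $F_k\subseteq H_k$ whose set $M$ of uncovered nodes of degree $k$ satisfies $y(M)\le72\Psi/k$.

Partition the edges of $H_k$ that meet $M$ into matchings $\Gamma_1,\dots,\Gamma_k$. Every node of $M$ has degree $k$, so every $\Gamma_i$ covers $M$. Let $Z_i$ be the set of all nodes covered by $\Gamma_i$. Then
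\[
\sum_{i=1}^k z(Z_i)\le\sum_{p\in M}\ \sum_{q:\,pq\in H_k}\big(z(p)+z(q)\big)=k\,y(M).
\]
Choose $i$ with $z(Z_i)\le y(M)$, add $\Gamma_i$ to $\Gamma$, and let $H_{k-1}=H_k\setminus(F_k\cup\Gamma_i)$. Every node of degree $k$ loses an edge, so $H_{k-1}$ has maximum degree at most $k-1$. Since $\Gamma_i$ is a matching, $\Psi$ increases by $z(Z_i)\le72\Psi/k$.

After the last round, $E$ is partitioned into $F_1,\dots,F_d$ and $\Gamma$. Since $d+1\le n$, we have
\[
\Psi\le2n\prod_{k=1}^d\Big(1+\frac{72}k\Big)\le2n\prod_{k=1}^d\Big(1+\frac1k\Big)^{72}=2n(d+1)^{72}\le2n^{73}.
\]
So $\Gamma$ has maximum degree at most $1+73\log_2n$. Applying Proposition~\ref{pro:two} to $\Gamma$ proves the first bound.

\medskip\noindent
\emph{Fractional linear arboricity.} Let $\omega:E\to\mathbb R_{\ge0}$ satisfy $\omega(F)\le1$ for every linear forest $F$. By linear programming duality, it suffices to show that $\omega(E)\le d+72\ln d+72$.

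Let $\varphi_k$ be the largest weight $\omega(H)$ of a set $H\subseteq E$ of maximum degree at most $k$. Then $\varphi_d=\omega(E)$, and $\varphi_k\le2k$ by Proposition~\ref{pro:two}. This settles the case $d\le72$.

Let $k\ge72$, and let $H$ attain $\varphi_k$. The incidence matrix of a bipartite graph is totally unimodular. Hence the indicator vector of $H$ maximizes $\sum_e\omega(e)x_e$ subject to $0\le x_e\le1$ for each edge and $\sum_{e\ni p}x_e\le k$ for each node. An optimal dual solution consists of nonnegative functions $y$ on $\widehat V$ and $h$ on $E$ with
\[
y(p)+y(q)+h(pq)\ge\omega(pq)\ \text{ for every edge } pq,\qquad k\,y(\widehat V)+h(E)=\varphi_k .
\]
By complementary slackness, $\omega(pq)\ge y(p)+y(q)$ for every $pq\in H$, and every node with $y(p)>0$ has degree $k$ in $H$. The linear forest $F\subseteq H$ given by Proposition~\ref{pro:cover} therefore satisfies
\[
1\ge\omega(F)\ge y(\widehat V)-y(M)\ge\Big(1-\frac{36}k\Big)y(\widehat V).
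\]
As $k\ge72$, this gives $y(\widehat V)\le1+\frac{72}k$. The same pair $(y,h)$ is dual feasible for the degree bound $k+1$, so
\[
\varphi_{k+1}\le\varphi_k+y(\widehat V)\le\varphi_k+1+\frac{72}k .
\]
For $d>72$ we conclude that
\[
\omega(E)=\varphi_d\le144+\sum_{k=72}^{d-1}\Big(1+\frac{72}k\Big)\le d+72+72\ln d. \qedhere
\]
\end{proof}

\end{document}
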